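\documentclass[a4paper,11pt]{article}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[round]{natbib}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ass}{Assumption}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\def\F{\mathcal{F}}
\def\W{\mathcal{W}}
\def\Z{\mathcal{Z}}
\def\Pc{\mathcal{P}}
\def\eI{\varepsilon_{\mathrm{I}}}
\def\eM{\varepsilon_{\mathrm{M}}}

\title{Hierarchical forecasting: When combining forecasts\\ is as good as combining information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forecast reconciliation is usually applied to base forecasts that each use the past of a single series. Every such forecast compresses a history into one number, so reconciled forecasts are in general less accurate than forecasts that use all histories jointly. This raises two questions: how much information is lost, and how much of the gain from reconciliation is owed to the aggregation constraints?

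In this paper, we answer both questions for large heterogeneous hierarchies. Take $n$ stationary short-memory series with arbitrary cross-dependence, each containing an idiosyncratic autoregressive component, however small, with randomly drawn variance and persistence. We prove that the current univariate forecasts reproduce every diversified linear function of the entire history, with an error that decays as a power of $n$. The information combination (IComb) method is therefore asymptotically as accurate as every diversified multivariate forecast. This remains true with weights estimated by ridge regression, for any ratio of $n$ to the sample size. For large aggregates, minimum trace (MinT) reconciliation has the same property if the hierarchy contains many more than $\sqrt n$ equal groups, whichever series are grouped together, and this threshold is sharp. In factor-driven hierarchies, both methods then attain the full-information risk at every large aggregate. We also derive their exact limiting risks at the bottom level, which show that the whole gain from MinT is a gain in forecasting the common component.
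\end{abstract}

\section{Introduction}

The question of what a forecaster loses by not modelling a system jointly goes back at least to \citet{GG1960}. \citet{TG1980} and \citet{Kohn1982} showed that a univariate model forecasts an aggregate efficiently only under special restrictions. A parallel lesson emerged from the literature that followed \citet{BG1969}: when the data generating process is known, combining forecasts is generally inferior to combining the information behind them \citep[see][]{HL2010}. \emph{Hierarchical forecasting} appears to be exposed to both losses. Every series in a hierarchy is forecast separately, and the resulting ``base'' forecasts are then combined so that they add up \citep{HAAS2011,WAH2019}.

\citet{NVW2026} recently brought information sets to the centre of this subject. They point out that univariate base forecasts violate the conditional unbiasedness assumption used to justify the minimum trace (MinT) method, and that the existing evidence does not separate the value of the constraints from the value of pooling information. Their information combination (IComb) method regresses every series on all base forecasts. They also observe that even IComb falls short of the full-information forecast, because each base forecast is only one linear function of the past. The size of this shortfall is left open.

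In this paper, we show that the shortfall disappears in a large heterogeneous hierarchy, apart from information that is concentrated in a small fraction of the series. Series with different dynamics are forecast with different filters, so the cross-section of today's forecasts stores the past. Our main result (Propositions \ref{p:main} and \ref{p:risk}) makes this precise at every horizon, with no factor structure and no restriction on the dependence between series. We then show that our condition for MinT is sharp (Proposition \ref{p:sharp}), decompose the gain from reconciliation exactly in factor models (Proposition \ref{p:factor}), and allow for estimated weights (Proposition \ref{p:ridge}).

We consider a zero-mean, covariance stationary hierarchy $\bm y_t=\bm S\bm b_t$ of $m$ series, of which $b_{1,t},\dots,b_{n,t}$ form the bottom level. Each remaining series is a sum $b_{A,t}=\sum_{i\in A}b_{i,t}$ over some set $A$. We fix the horizon $h\ge1$ and the forecast origin $T$, and write $\|X\|=(EX^2)^{1/2}$. The base forecasts $\hat b_i$ and $\hat b_A$ are the linear projections of $b_{i,T+h}$ and $b_{A,T+h}$ on their own infinite pasts up to time $T$. In particular, $\hat b_i=\pi_i(L)b_{i,T}$ for a filter $\pi_i$, where $L$ is the lag operator. The \emph{incoherency} at $A$ is
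\[
Z_A=\hat b_A-\sum_{i\in A}\hat b_i .
\]
Let $\mathcal Y$ be the span of all base forecasts, $\Z$ the span of all incoherencies, and $P$ orthogonal projection. With population weights, the two reconciled forecasts are
\begin{equation}\label{eq:def}
\tilde b_i^{\,\mathrm{IComb}}=P_{\mathcal Y}\,b_{i,T+h},\qquad
\tilde b_i^{\,\mathrm{MinT}}=\hat b_i+P_{\Z}\,(b_{i,T+h}-\hat b_i),
\end{equation}
and aggregates are forecast by summation. The second expression is the regression form of MinT \citep[Appendix C]{NVW2026}. For a nonempty set $J$ of bottom-level series, $\bar b_J$ denotes the average of $b_{i,T+h}$ over $J$, and $\tilde b_J$ the average of the reconciled forecasts.

\section{The information content of base forecasts and the efficiency of reconciliation}

Fix $M\ge1$ and $\rho\in(0,1)$. Let $\F_M$ be the class of spectral densities $f(z)=\sum_k\gamma_kz^k$, $|z|=1$, with $f\ge1/M$ and autocovariances $|\gamma_k|\le M\rho^{|k|}$. Every stationary and invertible ARMA process belongs to such a class.

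\begin{ass}\label{a:chi}
$b_{i,t}=\chi_{i,t}+\eta_{i,t}$, where $(\chi_{1,t},\dots,\chi_{n,t})$ is stationary and each $\chi_i$ has a spectral density $f_i\in\F_M$.
\end{ass}

Only the marginal spectra are restricted. The vector $\chi_t$ may have any number of factors, local or network dependence, leads and lags, and idiosyncratic components of its own. The second term supplies heterogeneity.

\begin{ass}\label{a:het}
The $\eta_i$ are AR(1) processes with variances $s_i$ and coefficients $\phi_i$, uncorrelated with each other and with $\chi$ at all leads and lags. The parameters $\theta_i=(s_i,\phi_i)\in[0,M]\times[-\rho,\rho]$ are drawn independently, and the law of $\chi$ does not depend on them. For some fixed rectangle $Q$ of positive area, the law of each $\theta_i$ is at least $1/M$ times Lebesgue measure on $Q$.
\end{ass}

The rectangle may be arbitrarily small and arbitrarily close to $s=0$. The parameters are drawn once, and all forecasts, norms and covariances are conditional on them. We write $E_\theta$ for expectation over the draw. The next assumption is used only for MinT.

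\begin{ass}\label{a:groups}
The hierarchy contains the totals of the groups of a partition $\Pc$ of the bottom level, chosen before the draw. Each $A\in\Pc$ has $|A|\ge2$, and the spectral density of $\chi_A=\sum_{i\in A}\chi_i$ is $\kappa_A$ times a member of $\F_M$, for some $\kappa_A\ge|A|$.
\end{ass}

In words, group totals have short memory and their members do not cancel out. We put
\[
\Delta=\frac1{n^2}\sum_{A\in\Pc}|A|^3 .
\]
For $K$ groups of equal size, $\Delta=n/K^2$.

Fix any $r\in(0,1)$. Throughout, $C<\infty$ and $\alpha\in(0,1]$ denote constants that depend only on $M,\rho,Q,h$ and $r$, and may change from line to line. We measure the association between a random variable $\xi$ and the history of the hierarchy by
\[
\Gamma(\xi)=\frac1n\sum_{i=1}^n\sum_{k\ge0}r^k\Cov(\xi,b_{i,T-k})^2 .
\]
Our main result says that the current base forecasts control this association, and so do their incoherencies alone.

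\begin{prop}\label{p:main}
Under Assumptions \ref{a:chi} and \ref{a:het}, there is a function $\eI\in[0,1]$ of the draw, with $E_\theta\eI\le Cn^{-1/2}$, such that simultaneously for all $\xi$ with $\|\xi\|\le1$,
\begin{equation}\label{eq:mainI}
\Gamma(\xi)\le C\Big(\frac1n\sum_{i=1}^n\Cov(\xi,\hat b_i)^2+\eI\Big)^{\alpha}.
\end{equation}
If Assumption \ref{a:groups} also holds, there is a function $\eM\in[0,1]$ of the draw, with $E_\theta\eM\le C\Delta^{1/2}$, such that for all such $\xi$,
\begin{equation}\label{eq:mainM}
\Gamma(\xi)\le C\Big(\frac1n\sum_{A\in\Pc}\Cov(\xi,Z_A)^2+\eM\Big)^{\alpha}.
\end{equation}
Neither $\eI$ nor $\eM$ depends on $r$.
\end{prop}

The proof is in Appendix \ref{app:main}, and uses two lemmas from Appendix \ref{app:filter}. The mechanism is easiest to see when $h=1$, $\chi_i$ is unit white noise and $s_i$ is small. Then $\pi_i(z)\approx s_i\phi_i(1+\phi_iz+\phi_i^2z^2+\cdots)$. Different series discount the past at different rates, and suitably weighted averages of their forecasts isolate any given lag. The proof shows that the optimal filter is sensitive enough for this at every spectrum in $\F_M$, and that the information survives the subtraction that forms $Z_A$.

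IComb errors are uncorrelated with all base forecasts, and MinT errors with all incoherencies. When $\eI$ and $\eM$ are small, both errors are thus nearly uncorrelated with each lag of almost every series. In this sense, the conditional unbiasedness that fails before reconciliation holds approximately after it.

To turn this into a statement about accuracy, consider a competing multivariate forecast and the size of its coefficients,
\[
v=\sum_{i=1}^n\sum_{k\ge0}\beta_{ik}b_{i,T-k},\qquad
|\beta|_r^2=n\sum_{i=1}^n\sum_{k\ge0}r^{-k}\beta_{ik}^2 .
\]
We call $v$ \emph{diversified} if $|\beta|_r$ stays bounded as $n$ grows. For example, one may take any fixed number of cross-sectional averages with bounded weights and apply a VAR forecast to them. The coefficients may be chosen with full knowledge of the process and of the draw.

\begin{prop}\label{p:risk}
Under Assumptions \ref{a:chi} and \ref{a:het}, for every $J$ and every $v$,
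\begin{equation}\label{eq:riskI}
\|\bar b_J-\tilde b_J^{\,\mathrm{IComb}}\|\le\|\bar b_J-v\|+C\,|\beta|_r\,\eI^{\alpha}.
\end{equation}
This holds even if IComb uses only the bottom-level forecasts. If Assumption \ref{a:groups} also holds, then
\begin{equation}\label{eq:riskM}
\|\bar b_J-\tilde b_J^{\,\mathrm{MinT}}\|\le\|\bar b_J-v\|+C\big(|\beta|_r+\sqrt{n/|J|}\big)\eM^{\alpha}.
\end{equation}
\end{prop}

The proof is a duality argument. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
|\Cov(\xi,v)|\le|\beta|_r\,\Gamma(\xi)^{1/2}.
\end{equation}
Take $\xi$ to be the normalised residual of $v$ after projection on the bottom-level forecasts, or on $\Z$. Proposition \ref{p:main} then gives
\begin{equation}\label{eq:dist}
\dist\big(v,\operatorname{span}\{\hat b_1,\dots,\hat b_n\}\big)\le C|\beta|_r\eI^\alpha,
\qquad \dist(v,\Z)\le C|\beta|_r\eM^\alpha .
\end{equation}
The first bound implies \eqref{eq:riskI}. For MinT, let $v_0=|J|^{-1}\sum_{i\in J}\hat b_i$. By \eqref{eq:def}, the error is $(I-P_\Z)(\bar b_J-v_0)$, whose norm is at most $\|\bar b_J-v\|+\dist(v-v_0,\Z)$. The coefficients of the $\pi_i$ decay geometrically, uniformly in $i$ (Appendix \ref{app:filter}). So the coefficients of $v_0$ have size at most $C\sqrt{n/|J|}$ once $r$ is close enough to one. Increasing $r$ only reduces $|\beta|_r$, and \eqref{eq:riskM} follows from the second bound in \eqref{eq:dist}.

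Two further consequences are immediate. First, the constants do not depend on $n$, so the results apply within any branch of the hierarchy, and cover forecasts that are diversified only within that branch. Second, the base forecasts need not be exactly optimal. If the $\hat b_i$ are replaced by any $\check b_i$ with $n^{-1}\sum_i\|\check b_i-\hat b_i\|^2\le e$, then \eqref{eq:mainI}, and hence \eqref{eq:riskI}, holds with $\eI+e$ in place of $\eI$.

\subsection{Positioning the results within the existing literature}

\citet{WAH2019} establish the optimality of MinT among projections of a given vector of base forecasts. \citet{BK2019}, \citet{Wick2021} and \citet{NVW2026} drop the projection restriction. \citet{HPT2021} and \citet{LCTM2026} interpret reconciliation as forecast combination, and \citet{YAHP2024} prove that adding linear combinations of the series cannot increase the error variance. These optimality results compare different ways of using base forecasts. Proposition \ref{p:risk} compares them with forecasts built from the underlying data, and it does so in the given hierarchy, with no series added.

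\citet{ZPL2024} find empirically that randomly permuted hierarchies perform about as well as those built by clustering, so that structure matters more than grouping. Our bounds offer an explanation. For given constants in the assumptions, they depend on the partition only through its group sizes.

Several ingredients have precedents. Random-coefficient AR(1) components are the model of heterogeneity in \citet{Granger1980}, and analytic dependence on heterogeneous parameters is central to \citet{FL1997}. Guarantees that hold after a small random perturbation of an arbitrary instance are in the spirit of \citet{ST2004}. Diversified averages are used by \citet{FL2001} and \citet{FanLiao2022}, and \citet{CSW1999} apply factor models to panels of forecasts. Approximation by averages of randomly drawn features is studied by \citet{RR2008}. Here the features cannot be designed, since each is an optimal forecast that depends nonlinearly on an arbitrary spectrum. To our knowledge, their completeness, and that of their incoherencies, has not been established before.

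\section{Proof of concept of the threshold using a simple example}

With $K$ equal groups, \eqref{eq:riskM} is useful when $K/\sqrt n\to\infty$, whereas IComb needs no groups at all. In this section, we show that the difference is real. The example also shows that reconciliation can recover a lead--lag relation that leaves no trace in any individual spectrum.

Let $h=1$ and $n=KN$, where $N$ is a multiple of six. The hierarchy contains $K$ groups of size $N$, the grand total, and any other unions of groups. Let $e_{1,t}$, $e_{2,t}$ and $G_{A,t}$, $A\in\Pc$, be independent white noises with unit variance, and put
\begin{align*}
F_{1,t}&=e_{1,t}+\tfrac12e_{2,t-1},\qquad F_{2,t}=e_{2,t}-\tfrac12e_{1,t-1},\\
\chi_{i,t}&=F_{1,t}+\sigma_iF_{2,t}+w_iG_{A,t},\qquad i\in A .
\end{align*}
In each group, a third of the series have $w_i=2$ and the rest have $w_i=-1$. Within each of these two types, $\sigma_i$ takes the values $1$ and $-1$ equally often. Then $\chi_i$ is white noise with variance $5/2+w_i^2$, and $\chi_A=NF_1$ is white noise too. The $\theta_i$ are uniform on a sufficiently small rectangle $Q$ around $(1,1/2)$. Assumptions \ref{a:chi}--\ref{a:groups} hold with constants that do not depend on $K$ or $N$.

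\begin{prop}\label{p:sharp}
In this hierarchy, consider forecasting the average of all $n$ series. As $n\to\infty$, the following limits of the mean squared error hold in probability.
\begin{enumerate}
\item The limit is $5/4$ for the base forecast, and $1$ for both IComb and the full-information forecast.
\item For MinT, the limit is $1$ if $K/\sqrt n\to\infty$, and $5/4$ if $K/\sqrt n\to0$.
\end{enumerate}
\end{prop}

To prove this, note that the target is $F_{1,T+1}$ plus a term of norm $O(n^{-1/2})$. No forecast predicts $e_{1,T+1}$, so no limit is below one. On the other hand,
\[
e_{2,T}=\sum_{j\ge0}(-\tfrac14)^j\big(F_{2,T-2j}+\tfrac12F_{1,T-2j-1}\big).
\]
Replace $F_{1,t}$ by $n^{-1}\sum_ib_{i,t}$ and $F_{2,t}$ by $n^{-1}\sum_i\sigma_ib_{i,t}$ in this series. Half of the result is a diversified forecast, with $r=1/2$, whose mean squared error tends to one. Proposition \ref{p:risk} gives all the limits equal to one.

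For the other limits, let $\mathcal N$ be the closed span of $\{F_{1,t}:t\le T\}$ and all the $\eta_{i,t}$. It is orthogonal to $F_{1,T+1}$ and contains the base forecast of every aggregate. The base forecast therefore has limit $5/4$, and MinT does at least as well. The MinT forecast of the target has the form
\[
x=x_0+\sum_{A\in\Pc}a_A\sum_{i\in A}\hat b_i,\qquad x_0\in\mathcal N .
\]
The constant coefficient $\pi_{i,0}$ of $\pi_i$ is the first Fourier coefficient of the log spectrum of $b_i$. It equals $c(5/2+w_i^2,\theta_i)$, where
\[
c(u,\theta)=\frac1\pi\int_0^\pi\cos\omega\,\log\Big(u+\frac{s(1-\phi^2)}{1-2\phi\cos\omega+\phi^2}\Big)\,d\omega .
\]
For $s,\phi>0$, the derivative in $u$ is the integral of $\cos\omega$ against a strictly increasing function, and is negative. We may thus choose $Q$ so small that $d=\min_Qc(7/2,\cdot)-\max_Qc(13/2,\cdot)>0$. Then $|\sum_{i\in A}w_i\pi_{i,0}|\ge2Nd/3$ in every group. Looking only at the coefficients of the $G_{A,T}$ in $x$, we obtain
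\[
\|x\|^2\ge(2Nd/3)^2\sum_Aa_A^2 .
\]
Meanwhile $\Cov(F_{1,T+1},x)=\sum_Aa_Au_A$, where $u_A=\frac12\sum_{i\in A}\sigma_i\pi_{i,0}$. The balance of signs gives $E_\theta u_A=0$ and $E_\theta u_A^2=O(N)$. The variance of $F_{1,T+1}$ explained by any such $x$ is at most $(2Nd/3)^{-2}\sum_Au_A^2$. Its expectation is $O(K/N)=O(K^2/n)$, which completes the proof.

The example also shows that Assumption \ref{a:het} cannot simply be dropped. If all $\phi_i$ are zero, every series in the hierarchy is white noise. All base forecasts then vanish, although the full-information limit is still one.

\section{Investigation of factor-driven hierarchies and estimated weights}

In this section, we first specialise to factor models, where the benchmark becomes the unrestricted full-information forecast and the limiting risks can be computed exactly. We then turn to estimation.

\subsection{Factor-driven hierarchies}

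Suppose that $\chi_{i,t}=\bm\lambda_i'\bm F_t+\zeta_{i,t}$, where $\bm F_t$ is a stationary vector process that does not change with $n$. The $\zeta_i$ are uncorrelated with each other and with $\bm F$ at all leads and lags. Write $u_i=\zeta_i+\eta_i$ for the idiosyncratic component, and $p_i=\pi_i(L)u_{i,T}$ for its contribution to the base forecast.

\begin{ass}\label{a:factor}
In this model, $|\bm\lambda_i|\le M$ and the smallest eigenvalue of $n^{-1}\sum_i\bm\lambda_i\bm\lambda_i'$ is at least $1/M$. Each $u_i$ has a spectral density in $\F_M$, and $\|p_i\|\ge1/M$.
\end{ass}

Let $\hat{\bm F}$ and $\hat u_i$ be the optimal linear forecasts of $\bm F_{T+h}$ and $u_{i,T+h}$ from their own pasts. An oracle who observed all the components would use $\mu_i=\bm\lambda_i'\hat{\bm F}+\hat u_i$. The mean squared error of any linear forecast $x$ of $b_{i,T+h}$ exceeds that of the oracle by $\|\mu_i-x\|^2$. We call this the \emph{excess risk}, and define it in the same way for averages. Put
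\[
B_i=\|\bm\lambda_i'\hat{\bm F}-\pi_i(L)\bm\lambda_i'\bm F_T\|^2,\qquad
D_i=\|\hat u_i-p_i\|^2,\qquad
D_i^*=\min_{c}\|\hat u_i-cp_i\|^2,
\]
and let $\bar B,\bar D,\bar D^*$ be their averages over $i$.

\begin{prop}\label{p:factor}
Let Assumptions \ref{a:chi}, \ref{a:het} and \ref{a:factor} hold and let $n\to\infty$. For the statements about MinT, let Assumption \ref{a:groups} hold with $\Delta\to0$. All limits are in probability.
\begin{enumerate}
\item The excess risk of the full-information forecast tends to zero, uniformly over the series.
\item If $|J|\to\infty$, the excess risks of IComb and MinT for $\bar b_J$ tend to zero.
\item If $m-n=o(n)$, the average excess risk at the bottom level is
\[
\bar B+\bar D\ \ \text{(base)},\qquad \bar D+o(1)\ \ \text{(MinT)},\qquad \bar D^*+o(1)\ \ \text{(IComb)}.
\]
\end{enumerate}
The limits for IComb are the same if it uses only the bottom-level forecasts.
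\end{prop}

The proof is in Appendix \ref{app:factor}. Part 3 splits the excess risk of the base forecasts into three pieces:
\[
\bar B+\bar D=\bar B+(\bar D-\bar D^*)+\bar D^* .
\]
The first is the error in forecasting the common component. MinT removes all of it and nothing else. The second arises because the univariate filter passes the wrong amount of idiosyncratic variation. IComb removes it by rescaling, which the restriction to projections prevents. The third is a mismatch in the shape of the filter, and no linear reconciliation removes it. Since $D_i^*\le\|\hat u_i\|^2$, it is small when the idiosyncratic components are close to white noise.

This settles the question of constraints versus information in the present setting. A regression that uses no aggregate forecast and imposes no constraint attains the whole available gain. The aggregates help MinT because their incoherencies carry information about the factors.

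\subsection{Estimated weights}

The population IComb regression has more than $n$ regressors, and $n$ may far exceed the sample size. Let $\bm x_t\in\mathbb R^m$ collect the $h$-step base forecasts made at time $t$, each divided by $\sqrt m$ and by the number of bottom-level series in its node. Let $\hat{\bm\Sigma}$ and $\hat{\bm g}$ be the sample second moments of $\bm x_t$ with itself and with the target, computed from $T$ consecutive pairs. Define
\[
\hat{\bm c}=(\hat{\bm\Sigma}+\nu\bm I)^{-1}\hat{\bm g},\qquad \nu=T^{-1/4}.
\]
This is IComb with shrinkage for a particular diagonal penalty. The penalty is common to all targets, so the forecasts are coherent \citep[Proposition 3]{NVW2026}. We evaluate the fitted weights by their population risk $R(\hat{\bm c})$, where $R(\bm c)=\|\bar b_J-\bm c'\bm x_T\|^2$ for non-random $\bm c$.

\begin{prop}\label{p:ridge}
Let Assumptions \ref{a:chi} and \ref{a:het} hold, let the process be Gaussian given the draw, and let $m\le Mn$. For every $J$ and every $v$,
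\[
\big(E\,R(\hat{\bm c})\big)^{1/2}\le\|\bar b_J-v\|+C|\beta|_r\big(\eI+T^{-1/4}\big)^\alpha+CT^{-1/8},
\]
where the expectation is over the estimation sample.
\end{prop}

The proof is in Appendix \ref{app:ridge}. The bound requires both $n$ and $T$ to be large, but places no condition on their ratio.

\section{Conclusion}

In this paper, we prove that the univariate forecasts of a large heterogeneous collection of series contain, asymptotically, all the diversified information in its history. IComb extracts this information in any hierarchy. For large aggregates, MinT extracts it from the incoherencies when there are many more than $\sqrt n$ equal groups, and can miss it entirely when there are many fewer. In factor models, this gives full efficiency at large aggregates and an exact account of what each method gains at the bottom level.

The results concern stationary processes and linear forecasts. The exponent $\alpha$ that our proof delivers is not optimised and may be small, so the bounds identify limits and are not a guide to accuracy at a given $n$. Our statements about MinT use population weights. In short samples, the constraints may have an additional value as a form of regularisation, which Proposition \ref{p:factor} does not measure.

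\section*{Appendices}
\appendix

\section{On the sensitivity of the optimal univariate filter}\label{app:filter}

Let $\W$ be the Banach algebra of complex Laurent series $g=\sum_kg_kz^k$ with norm $\|g\|_\W=\sum_k|g_k|<\infty$. We write $[g]_{\ge k}$ and $[g]_{<k}$ for the parts of $g$ with the indicated powers, and call $g$ \emph{even} if $g_k=g_{-k}$. A family of series is \emph{tame} if $|g_k|\le C\tau^{|k|}$, where $\tau<1$ depends only on our fixed constants. Equivalently, its members are analytic and uniformly bounded on a fixed annulus around the unit circle. Products of tame families are tame.

The Wiener--Kolmogorov formula \citep{Whittle1963} gives the optimal $h$-step filter for a spectral density $f$ as
\[
\pi_f=\frac{z^{-h}[\psi_f]_{\ge h}}{\psi_f},\qquad \psi_f=\exp\big([\log f]_{\ge1}\big).
\]
The spectral density of $\eta_i$ is $s_ig_{\phi_i}$, where $g_\phi=\sum_k\phi^{|k|}z^k$. Thus $\pi_i=\pi_{f_i+s_ig_{\phi_i}}$, and $f_i+s_ig_{\phi_i}\in\F_{2M}$. We use three properties.

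\textbf{Decay.} Members of $\F_{2M}$ are uniformly bounded, with uniformly bounded derivatives, on a fixed annulus. On a thinner fixed annulus their real parts are at least $1/(4M)$. Hence $1/f$, $\log f$, $\psi_f$, $1/\psi_f$ and $\pi_f$ are tame.

\textbf{Analyticity.} For small $\|g\|_\W$, we have $\log(f+g)=\log f+\log(1+g/f)$ as a convergent series in $\W$. Truncation is a contraction on $\W$, and the exponential is entire. So there is a fixed $\delta>0$ such that $f\mapsto\pi_f$ is holomorphic on the $\delta$-neighbourhood of $\F_{2M}$ in $\W$, and is bounded there together with its first two derivatives. This neighbourhood is convex, so the map is also Lipschitz on it.

\textbf{Homogeneity.} For $c>0$ we have $\pi_{cf}=\pi_f$, and so $D\pi_{cf}[g]=c^{-1}D\pi_f[g]$. Differentiating at $c=1$ gives
\begin{equation}\label{eq:hom}
D^2\pi_f[g,f]=-D\pi_f[g].
\end{equation}

The first lemma shows that perturbing the spectrum can move the filter in any direction.

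\begin{lem}\label{l:onto}
For every $f\in\F_{2M}$ and every real power series $\beta$ from a tame family, there is a real even series $g$, from a tame family, with $D\pi_f[g]=\beta$.
\end{lem}

\begin{proof}
Write $\psi=\psi_f$, $q=[\psi]_{<h}$ and $a=[g/f]_{\ge1}$. The derivative of $\psi$ in the direction $g$ is $\psi a$, and that of $q$ is $[\psi a]_{<h}=[qa]_{<h}$. Since $z^h\pi_f=1-q/\psi$,
\begin{equation}\label{eq:der}
D\pi_f[g]=z^{-h}[qa]_{\ge h}/\psi .
\end{equation}
The function $\beta\psi$ is analytic and bounded by $C$ on a fixed disc $|z|\le R_1$, with $R_1>1$. The polynomial $q$ has $q(0)=1$ and at most $h-1$ zeros. We can therefore choose $R$ in the middle third of $[1,R_1]$ at distance at least $d=(R_1-1)/(6h)$ from the modulus of every zero. Factorising $q$ shows that $|q|\ge\{d/(R+d)\}^{h-1}$ on the circle $|z|=R$.

Expand $z^h\beta\psi/q$ in a Laurent series on this circle, and let $a$ be the part with positive powers. Its coefficients are real and bounded by $CR^{-k}$, so $a$ is tame. The remaining part, multiplied by $q$, contains only powers below $h$. Hence $[qa]_{\ge h}=z^h\beta\psi$. The series $g=f(z)\{a(z)+a(1/z)\}$ is real, even and tame, and satisfies $[g/f]_{\ge1}=a$. Now apply \eqref{eq:der}.
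\end{proof}

The second lemma shows that heterogeneity on the rectangle $Q$ controls all such perturbations. Let $\mathcal G$ be the $\delta$-neighbourhood in $\W$ of the set $\{sg_\phi:0\le s\le M,\ |\phi|\le\rho\}$, which contains $0$.

\begin{lem}\label{l:extra}
Let $d\in\{1,2\}$, and let $\Phi$ be holomorphic and bounded by $C$ on $\mathcal G^d$. Let $V$ be the variance of $\Phi(s_1g_{\phi_1},\dots,s_dg_{\phi_d})$, where the parameters are drawn as in Assumption \ref{a:het}. For even series $g,g'$ from tame families,
\[
|D_1\Phi(0)[g]|\le CV^\alpha
\qquad\text{and, if }d=2,\qquad
|D_1D_2\Phi(0)[g,g']|\le CV^\alpha .
\]
\end{lem}

\begin{proof}
Let $G$ be $\Phi(s_1g_{\phi_1},\dots,s_dg_{\phi_d})$ minus its mean, viewed as a function of its $2d$ scalar arguments. It is holomorphic and bounded by $C$ on a product of fixed thin complex rectangles around $[0,M]$ and $[-\rho,\rho]$. By Assumption \ref{a:het}, $\int_{Q^d}|G|^2\le M^dV$. Since $G$ is uniformly Lipschitz on $Q^d$, it follows that $\sup_{Q^d}|G|\le CV^{1/(2+2d)}$.

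We now use the two-constants theorem \citep[Section 4.3]{Ransford1995}. If a holomorphic function on an open rectangle $\Omega$ is bounded by $1$, and by $\epsilon\le1$ on a closed segment $I\subset\Omega$, then it is bounded by $\epsilon^{\omega(z)}$ at $z$. Here $\omega$ is the harmonic measure of $I$ in $\Omega\setminus I$, extended by $1$ on $I$, and it is bounded away from zero on compact subsets of $\Omega$. Applying this to one variable at a time gives $|G|\le CV^\alpha$ on a polydisc of fixed radius $\delta_1<1$ around the origin.

Put $v_0=1$ and $v_k=z^k+z^{-k}$ for $k\ge1$, so that $g_\phi=\sum_{k\ge0}\phi^kv_k$. The Taylor coefficient of $s_1\phi_1^k$ in $G$ is $D_1\Phi(0)[v_k]$. By Cauchy's estimate it is at most $CV^\alpha\delta_1^{-k}$ in modulus. It is also at most $C$, because $\Phi$ is bounded on a fixed ball around $0$ and $\|v_k\|_\W\le2$. For any $t\in(0,1)$, it is therefore at most $CV^{t\alpha}\delta_1^{-tk}$. Choose $t$ so small that $\delta_1^{-t}\tau<1$, where $\tau$ is the decay rate of $g$ and $g'$. Summing over $g=\sum_{k\ge0}g_kv_k$ proves the first bound.

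The coefficient of $s_1\phi_1^ks_2\phi_2^l$ is $D_1D_2\Phi(0)[v_k,v_l]$. In the same way it is at most $CV^{t\alpha}\delta_1^{-t(k+l)}$, and summing over $k$ and $l$ proves the second bound.
\end{proof}

\section{Proof of Proposition \ref{p:main}}\label{app:main}

Let $\mathcal H$ be the Hilbert space spanned by the $\chi_{i,t}$. It does not depend on the draw. For a singleton $A=\{i\}$, let $X_A=\pi_i(L)\chi_{i,T}$. For a group $A\in\Pc$, let
\[
X_A=\pi_A(L)\chi_{A,T}-\sum_{i\in A}\pi_i(L)\chi_{i,T},
\]
where $\pi_A$ is the optimal filter for $b_A$. These are the components in $\mathcal H$ of $\hat b_i$ and $Z_A$, and they depend on the draw only through $(\theta_i)_{i\in A}$.

For a fixed $\xi\in\mathcal H$ with $\|\xi\|\le1$, define
\[
\Gamma_i=\sum_{k\ge0}r^k\Cov(\xi,\chi_{i,T-k})^2,\qquad V_A=\Var_\theta\Cov(\xi,X_A).
\]
Steps 1 and 2 show that, both for singletons and for groups,
\begin{equation}\label{eq:key}
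\frac1{|A|}\sum_{i\in A}\Gamma_i\le C\Big(\frac{V_A}{|A|}\Big)^\alpha .
\end{equation}
We use the Efron--Stein inequality \citep{Steele1986} in the following form. If a function of $N$ independent variables changes by at most $c$ when any one of them is changed, its variance is at most $Nc^2/2$. Summing over coordinates extends this to functions with values in $\mathcal H$.

\textbf{Step 1: a single series.} Let $\ell_i(\beta)=\Cov(\xi,\beta(L)\chi_{i,T})$, extended linearly to complex $\beta$. Then $|\ell_i(\beta)|\le C\|\beta\|_\W$. The series $\beta_i=\sum_kr^k\Cov(\xi,\chi_{i,T-k})z^k$ is tame, and $\ell_i(\beta_i)=\Gamma_i$. By Lemma \ref{l:onto}, there is a tame even $g^{(i)}$ with
\begin{equation}\label{eq:gi}
\Gamma_i=\ell_i\big(D\pi_{f_i}[g^{(i)}]\big).
\end{equation}
Lemma \ref{l:extra}, applied to $\Phi(g)=\ell_i(\pi_{f_i+g})$, gives $\Gamma_i\le CV_{\{i\}}^\alpha$.

\textbf{Step 2: a group.} Write $N=|A|$, $\kappa=\kappa_A$ and $\ell_A=\sum_{i\in A}\ell_i$. Assumption \ref{a:groups} gives $\kappa/M\le\|\chi_{A,T}\|^2\le M\kappa$. Hence $N\le\kappa\le CN^2$ and $|\ell_A(\beta)|\le C\sqrt\kappa\,\|\beta\|_\W$. The spectral density of $b_A$, divided by $\kappa$, lies in $\F_{2M}$, and it changes by at most $C/\kappa$ in $\W$ when one $\theta_j$ changes. By homogeneity and the Lipschitz property,
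\begin{equation}\label{eq:lip}
\text{changing one }\theta_j\text{ changes }\pi_A(L)\chi_{A,T}\text{ by at most }C\kappa^{-1/2}\text{ in norm.}
\end{equation}
Put $v=V_A/N$. As $\Gamma_i\le C$, we may assume $v\le1$. We derive one bound for large groups and another for small groups.

By \eqref{eq:lip} and the Efron--Stein inequality, $\Var_\theta\ell_A(\pi_A)\le CN/\kappa\le C$. We have $\Cov(\xi,X_A)=\ell_A(\pi_A)-\sum_{i\in A}\ell_i(\pi_i)$, and the terms of the last sum are independent. Thus $\sum_{i\in A}V_{\{i\}}\le2V_A+C$. Step 1 and Jensen's inequality give
\begin{equation}\label{eq:large}
\frac1N\sum_{i\in A}\Gamma_i\le C(v+1/N)^{\alpha}.
\end{equation}

Next, fix $i\in A$ and another member $j\in A$. By the law of total variance, there are values of the other parameters of the group for which the conditional variance of $\Cov(\xi,X_A)$ is at most $V_A$. Fix these values, and let $f$ be the spectral density of $\chi_A+\sum_{l\in A\setminus\{i,j\}}\eta_l$, so that $f/\kappa\in\F_{2M}$. Define
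\[
\Phi(g_1,g_2)=\ell_A(\pi_{f+g_1+g_2}-\pi_f)-\ell_i(\pi_{f_i+g_1})-\ell_j(\pi_{f_j+g_2}).
\]
Since $\kappa\ge2$, the series $(f+g_1+g_2)/\kappa$ is within $\delta$ of $\F_{2M}$ for $g_1,g_2\in\mathcal G$. So $\Phi$ is holomorphic on $\mathcal G^2$. It is bounded by $C$, because its first term is at most $C\sqrt\kappa/\kappa$. At $(s_ig_{\phi_i},s_jg_{\phi_j})$ it equals $\Cov(\xi,X_A)$ up to an additive constant. Using \eqref{eq:hom},
\begin{align*}
D_1\Phi(0)[g]&=\ell_A(D\pi_f[g])-\ell_i(D\pi_{f_i}[g]),\\
D_1D_2\Phi(0)[g,f/\kappa]&=\kappa^{-1}\ell_A(D^2\pi_f[g,f])=-\kappa^{-1}\ell_A(D\pi_f[g]).
\end{align*}
The contribution of the aggregate forecast can therefore be eliminated exactly. With \eqref{eq:gi}, we obtain
\[
\Gamma_i=-D_1\Phi(0)[g^{(i)}]-\kappa\,D_1D_2\Phi(0)[g^{(i)},f/\kappa].
\]
Both $g^{(i)}$ and $f/\kappa$ are tame and even, so Lemma \ref{l:extra} yields
\begin{equation}\label{eq:small}
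\Gamma_i\le C\kappa V_A^\alpha\le CN^3v^\alpha .
\end{equation}
Take the same $\alpha$ in \eqref{eq:large} and \eqref{eq:small}. If $N\le v^{-\alpha/6}$, then \eqref{eq:small} is at most $Cv^{\alpha/2}$. Otherwise, \eqref{eq:large} is at most $Cv^{\alpha^2/6}$. This proves \eqref{eq:key}.

\textbf{Step 3: the realised draw.} We prove \eqref{eq:mainI} and \eqref{eq:mainM} together. For the former, let $A$ range over the singletons, read $Z_{\{i\}}$ as $\hat b_i$, and note that $\Delta=1/n$.

We have $\|X_A\|\le C|A|$. By \eqref{eq:lip}, changing one parameter changes $X_A$ by at most $C$. With $\bar X_A=E_\theta X_A$, the Efron--Stein inequality gives $E_\theta\|X_A-\bar X_A\|^2\le C|A|$. Let $X\otimes X$ be the operator $\xi\mapsto\Cov(\xi,X)X$ on $\mathcal H$. In the Hilbert--Schmidt norm,
\[
E_\theta\|X_A\otimes X_A-\bar X_A\otimes\bar X_A\|_{\mathrm{HS}}^2
\le E_\theta\big\{(\|X_A\|+\|\bar X_A\|)^2\|X_A-\bar X_A\|^2\big\}\le C|A|^3 .
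\]
The $X_A$ are independent, and centring at the mean only reduces the left side. Therefore
\[
\varepsilon_0=\Big\|\frac1n\sum_A\big\{X_A\otimes X_A-E_\theta(X_A\otimes X_A)\big\}\Big\|_{\mathrm{HS}}
\quad\text{satisfies}\quad E_\theta\varepsilon_0^2\le C\Delta .
\]
Now $V_A$ is at most the quadratic form of $E_\theta(X_A\otimes X_A)$ at $\xi$. Summing \eqref{eq:key} with weights $|A|/n$ and using Jensen's inequality, we find
\begin{equation}\label{eq:chi}
\frac1n\sum_i\Gamma_i\le C\Big(\frac1n\sum_AV_A\Big)^\alpha
\le C\Big(\frac1n\sum_A\Cov(\xi,X_A)^2+\varepsilon_0\Big)^\alpha .
\end{equation}
For every draw, the inequality between the outer terms holds for all $\xi$ in the unit ball of $\mathcal H$ at once. It thus holds for $\xi$ depending on the draw. It also holds for any $\xi$ with $\|\xi\|\le1$, since those terms involve only the projection of $\xi$ on $\mathcal H$.

It remains to restore the $\eta_i$. The variables $Z_A-X_A$ are filtered sums of the $\eta_i$, $i\in A$. They are mutually orthogonal, with squared norms at most $C|A|$. By Bessel's inequality,
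\[
\frac1n\sum_A\Cov(\xi,Z_A-X_A)^2\le\frac{C\max_A|A|}{n}\le C\Delta^{1/2}.
\]
The $\eta_i$ are mutually uncorrelated and have bounded spectra, so $\sum_{i,k}\Cov(\xi,\eta_{i,T-k})^2\le C$. Hence $\Gamma(\xi)\le2n^{-1}\sum_i\Gamma_i+C/n$, and $1/n\le\Delta^{1/2}$. Substituting these bounds in \eqref{eq:chi}, and recalling that $\Gamma(\xi)\le C$ always holds, proves the proposition with $\eI$ or $\eM$ equal to $\min(1,\varepsilon_0+\Delta^{1/2})$. \qed

\section{Proof of Proposition \ref{p:factor}}\label{app:factor}

Let $\mathcal U$ be the span of the bottom-level forecasts for IComb, and $\Z$ for MinT. Put $\bm a_i=(\sum_j\bm\lambda_j\bm\lambda_j')^{-1}\bm\lambda_i$, so that $\sum_i|\bm a_i|^2=O(1/n)$. For each $k\ge0$,
\[
\bm F_{T-k}=\sum_i\bm a_ib_{i,T-k}-\sum_i\bm a_iu_{i,T-k}.
\]
Each coordinate of the first sum is diversified, and the second sum has norm $O(n^{-1/2})$. By \eqref{eq:dist}, the distance of each coordinate of $\bm F_{T-k}$ from $\mathcal U$ tends to zero. Approximation by finitely many lags extends this to $\hat{\bm F}$. It also extends it to $\beta(L)\bm F_T$, uniformly over $\beta$ in any tame family of power series.

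\textbf{Upper bounds.} We have $\hat u_i=\beta_i(L)u_{i,T}$ for tame filters $\beta_i$. Thus
\[
\mu_i=\beta_i(L)b_{i,T}+\bm\lambda_i'\{\hat{\bm F}-\beta_i(L)\bm F_T\},
\]
which is uniformly close to the span of the observed history. This proves part 1.

For bounded constants $c_i$,
\begin{equation}\label{eq:split}
\mu_i-c_i\hat b_i=d_i+\bm\lambda_i'\{\hat{\bm F}-c_i\pi_i(L)\bm F_T\},\qquad d_i=\hat u_i-c_ip_i,
\end{equation}
and the second term is within $o(1)$ of $\mathcal U$, uniformly in $i$. The oracle's error is orthogonal to all base forecasts, so \eqref{eq:def} gives
\[
\mu_i-\tilde b_i^{\,\mathrm{IComb}}=(I-P_{\mathcal Y})(\mu_i-c_i\hat b_i),\qquad
\mu_i-\tilde b_i^{\,\mathrm{MinT}}=(I-P_\Z)(\mu_i-\hat b_i).
\]
Take $c_i=1$ for MinT. For IComb, take the minimiser in $D_i^*$, which is bounded because $\|p_i\|\ge1/M$. The excess risks are then at most $D_i+o(1)$ and $D_i^*+o(1)$. The $d_i$ are mutually orthogonal and bounded, so their average over $J$ has squared norm at most $C/|J|$. Averaging \eqref{eq:split} over $J$ proves part 2. With $c_i=1$, the two terms in \eqref{eq:split} are orthogonal, which gives the excess risk $B_i+D_i$ of the base forecast.

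\textbf{Lower bounds.} For MinT, let $\mathcal K$ be the closed span of the past of $\bm F$, and let $\mathcal A=\Z$. For IComb, let $\mathcal K$ also include $p_1,\dots,p_n$, and let $\mathcal A$ be the span of the aggregate base forecasts. In both cases $d_i\perp\mathcal K$, $\dim\mathcal A\le m-n$, and $\mu_i-\tilde b_i\in d_i+\mathcal K+\mathcal A$.

Let $P'$ project on the orthogonal complement of $\mathcal K$ in $\mathcal K+\mathcal A$. Its rank is at most $m-n$, and
\[
\|\mu_i-\tilde b_i\|^2\ge\|d_i\|^2-\|P'd_i\|^2 .
\]
Applying Bessel's inequality to each vector of an orthonormal basis of its range gives $\sum_i\|P'd_i\|^2\le C(m-n)=o(n)$. This proves part 3. The arguments for IComb are unchanged if it uses only the bottom-level forecasts. \qed

\section{Proof of Proposition \ref{p:ridge}}\label{app:ridge}

\textbf{Approximation with small weights.} For $\nu>0$, let
\[
H(\nu)=\min_{\bm a\in\mathbb R^n}\Big\{\Big\|v-n^{-1/2}\sum_ia_i\hat b_i\Big\|^2+\nu|\bm a|^2\Big\},
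\]
and let $e$ be the residual at the minimum. The first-order conditions are $n^{-1/2}\Cov(e,\hat b_i)=\nu a_i$. They imply
\[
\Cov(e,v)=H(\nu),\qquad \|e\|^2\le H(\nu),\qquad \frac1n\sum_i\Cov(e,\hat b_i)^2\le\nu H(\nu).
\]
If $H(\nu)>0$, apply \eqref{eq:CS} and \eqref{eq:mainI} to $\xi=e/H(\nu)^{1/2}$. This gives $H(\nu)^{1/2}\le C|\beta|_r(\nu+\eI)^\alpha$.

Let $\bm c_\nu$ minimise $R_\nu(\bm c)=R(\bm c)+\nu|\bm c|^2$. Compare it with the vector that has entries $\sqrt{m/n}\,a_i$ on the bottom-level forecasts and zeros elsewhere. Since $m\le Mn$, the triangle inequality gives
\begin{equation}\label{eq:approx}
R_\nu(\bm c_\nu)^{1/2}\le\|\bar b_J-v\|+H(M\nu)^{1/2}\le\|\bar b_J-v\|+C|\beta|_r(\nu+\eI)^\alpha .
\end{equation}

\textbf{Estimation.} Any average of bottom-level series has a spectral density bounded by $C$. Its optimal univariate forecast errors have bounded variance and are uncorrelated at lags $h$ and beyond, so their spectral density is bounded too. The same is then true of its base forecasts.

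For jointly Gaussian stationary series $X_t,Y_t$ with spectral densities $f_X,f_Y$, the fourth-moment formula and Parseval's identity give
\[
\Var\Big(\frac1T\sum_{t=1}^TX_tY_t\Big)\le\frac2T\,\sup f_X\,\sup f_Y .
\]
Let $\bm\Sigma$ and $\bm g$ be the population moments. Because of the factor $m^{-1/2}$ in $\bm x_t$,
\[
\operatorname{tr}\bm\Sigma\le C,\qquad
E\|\hat{\bm\Sigma}-\bm\Sigma\|_{\mathrm{HS}}^2\le C/T,\qquad
E|\hat{\bm g}-\bm g|^2\le C/T .
\]
Also $\nu|\bm c_\nu|^2\le R_\nu(\bm 0)\le C$, and
\[
\hat{\bm c}-\bm c_\nu=(\hat{\bm\Sigma}+\nu\bm I)^{-1}\big\{(\hat{\bm g}-\bm g)-(\hat{\bm\Sigma}-\bm\Sigma)\bm c_\nu\big\}.
\]
Hence $E|\hat{\bm c}-\bm c_\nu|^2\le C/(\nu^3T)=CT^{-1/4}$. Finally,
\[
R(\hat{\bm c})\le R_\nu(\hat{\bm c})=R_\nu(\bm c_\nu)+(\hat{\bm c}-\bm c_\nu)'(\bm\Sigma+\nu\bm I)(\hat{\bm c}-\bm c_\nu).
\]
Taking expectations and using \eqref{eq:approx} completes the proof. \qed

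\end{document}
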